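\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Bl}{\mathcal B}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\lv}{\mathfrak l}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\oo}{{\bar 0}}
\newcommand{\one}{{\bar 1}}
\newcommand{\hf}{\tfrac12}
\newcommand{\wl}{w_\circ}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Fl}{\operatorname{fl}}
\newcommand{\Hom}{\operatorname{Hom}}
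\newcommand{\co}[1]{\langle #1\rangle}

\title[Character formulae for $G(3)$]{A short proof of the character formulae in category $\mathcal O$ for $G(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, without computer calculation, the formulae of Cheng and Wang for the Verma flags of tilting and projective modules in the BGG category $\OO$ for the exceptional Lie superalgebra $G(3)$. We also find the Verma flag of the projective cover of the trivial module, and hence that of the one tilting module missing from their list.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\OO$ be the BGG category of modules of integral weights for the Lie superalgebra $G(3)$. Following their work on $D(2|1;\zeta)$ \cite{CW17}, Cheng and Wang \cite{CW18} gave closed formulae for the Verma flags of all tilting modules in the atypical blocks of $\OO$, with one exception. By Soergel duality and BGG reciprocity, these formulae also describe the projective modules and the composition factors of Verma modules.

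Their proof has two steps. Candidates are produced by translation functors, from initial modules that often depend on a Weyl group element; this step relies on Mathematica. The candidates are then shown to be indecomposable with the super Jantzen sum formula, in the harder cases one Weyl group element at a time. The purpose of this paper is to shorten both steps and prove all of their tilting character formulae (Theorem~\ref{thm:main}).

\subsection{}
For the first step we use that translation commutes with the action of the Weyl group $W$ on Verma flags. It therefore suffices to translate a single Verma module with a dominant typical weight, which we choose on a wall when necessary. That one calculation then serves all the relevant elements of $W$. The weights of the adjoint module fill out discs in the hexagonal lattice, so the calculation amounts to comparing a few distances. Table~\ref{tab} records everything that is needed, for all blocks.

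\subsection{}
For the second step we use two inequalities satisfied by the Verma flag of \emph{every} projective module (Proposition~\ref{prop:ineq}). Multiplicities decrease along the Bruhat order, and the multiplicity at an atypical weight is at most the sum of those at its two neighbours along an isotropic root. By the first inequality, a $W$-orbit whose dominant weight occurs once cannot be shared between two summands. The second ties adjacent orbits together. The Jantzen sum formula is not used.

\subsection{}
The exception in \cite{CW18} corresponds to the projective cover of the trivial module. In \cite[Remark~5.4]{CW18} it is narrowed down to five possibilities, of Verma lengths $10$, $11$, $13$, $14$ and $16$. We show in Theorem~\ref{thm:triv} that the length is $13$. Here and below, references to \cite{CW18} are to the arXiv version of April 2018; we have not compared it with the journal version.

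\subsection{}
The construction of projective or tilting modules by translation from typical ones is a standard method; besides \cite{CW17,CW18}, see \cite{GS13} for finite-dimensional modules, \cite{KZ20} for $\osp(3|4)$, and \cite{CCL20} for non-integral blocks of $G(3)$. Our Lemma~\ref{lem:typ} is a consequence of Gorelik's equivalence \cite{Gor02}, and Lemma~\ref{lem:musson} is due to Musson \cite{Mu17a,Mu17b}. Both are used in \cite{CW18} as well, and we include short proofs. We do not assume any result of \cite{CW18}.

\subsection{}
Section~\ref{sec:ineq} contains the two inequalities. In Section~\ref{sec:wts} we describe the atypical weights and compute the translations. The formulae of Cheng and Wang are proved in Section~\ref{sec:main}, and the remaining module is treated in Section~\ref{sec:triv}. In Section~\ref{sec:proj} we deduce their classifications of atypical blocks and of projective injective modules.

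\section{Two inequalities for Verma flag multiplicities}\label{sec:ineq}

\subsection{Roots and weights}
Let $\g=G(3)$, so that $\g_\oo=G_2\oplus\sll$. The weight lattice $X$ is spanned by $\delta,\ep_1,\ep_2,\ep_3$, where $\ep_1+\ep_2+\ep_3=0$ and
\[
(\delta,\delta)=-2,\qquad(\delta,\ep_i)=0,\qquad(\ep_i,\ep_i)=2,\qquad(\ep_i,\ep_j)=-1\quad(i\ne j).
\]
The even roots are $\pm2\delta$ and the roots $\pm\ep_i$, $\ep_i-\ep_j$ of $G_2$. The odd roots are $\pm\delta$ and the isotropic roots $\pm\delta\pm\ep_i$. Let $\bb$ be the Borel subalgebra with simple roots
\[
\alpha_1=\ep_2-\ep_1,\qquad\alpha_2=\ep_1,\qquad\alpha_3=\delta+\ep_3 .
\]
Its positive odd roots are $\delta$ and $\delta\pm\ep_i$. Its Weyl vector is $\rho=\rho_\oo-\rho_\one=-\frac52\delta+2\ep_1+3\ep_2$, with $\rho_\one=\frac72\delta$.

The Weyl group is $W=\langle s_0\rangle\times W_2$. Here $s_0=s_{2\delta}$, and $W_2$ is the Weyl group of $G_2$, with generators $s_i=s_{\alpha_i}$ ($i=1,2$) and longest element $\wl$. We give $W$ its Bruhat order and set
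\[
b_w=\sum_{u\le w}u\in\Z W .
\]
Thus $b_{s_0\sigma}=(1+s_0)b_\sigma$ for $\sigma\in W_2$, and $b_ws_i=b_w$ whenever $ws_i<w$.

The fundamental weights of $G_2$ are $\omega_1=\ep_2-\ep_3$ and $\omega_2=-\ep_3$. We write $\co{a,b}=a\omega_1+b\omega_2$, so that
\[
\ep_1=\co{-1,2},\quad \ep_2=\co{1,-1},\quad s_1\co{a,b}=\co{-a,3a+b},\quad s_2\co{a,b}=\co{a+b,-b}.
\]
The elements of $X+\rho$ are the weights
\[
(m;a,b)=(m;\nu):=(m+\hf)\delta+\nu,\qquad \nu=\co{a,b},\quad m,a,b\in\Z .
\]
Such a weight is \emph{dominant} if $m,a,b\ge0$. It is \emph{atypical} if it is orthogonal to an isotropic root, and \emph{typical} otherwise. A dominant weight is atypical exactly when
\begin{equation}\label{atyp}
2m+1\in\{b,\ 3a+b,\ 3a+2b\}.
\end{equation}

Odd reflections in
\begin{equation}\label{odd}
\delta+\ep_3,\qquad\delta-\ep_2,\qquad\delta-\ep_1,
\end{equation}
taken in this order, lead from $\bb$ to a Borel subalgebra $\bb'$ with the same even part. Its simple roots are $\alpha_1,\ \ep_1-\delta,\ \delta$, and its Weyl vector is $\rho'=\hf\delta+\ep_2$. Under the odd reflection in $\beta$, the highest weight $\la$ of a simple module, shifted by the Weyl vector, becomes $\la+\beta$ if $(\la,\beta)=0$ and is unchanged otherwise; see \cite[Lemma~2.3]{CM16}.

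\subsection{The category $\OO$}
The objects of $\OO$ are the finitely generated, locally $\bb$-finite weight modules with weights in $X$, the parity of a weight vector being that of its coefficient of $\delta$. For $\la\in X+\rho$, let $M_\la$, $L_\la$ and $T_\la$ be the Verma, simple and indecomposable tilting modules of highest weight $\la-\rho$, and let $P_\la$ be the projective cover of $L_\la$. Projective modules have Verma flags, and by \cite{Br04},
\begin{equation}\label{BGG}
(T_{-\la}:M_{-\mu})=(P_\la:M_\mu)=[M_\mu:L_\la].
\end{equation}
We may therefore work with projective modules throughout. The $\bb'$-Verma module $M'_\la$ of highest weight $\la-\rho'$ has the same character as $M_\la$, hence the same composition factors.

For a module $Q$ with a Verma flag, put
\[
\Fl Q=\sum_\mu(Q:M_\mu)\,e^\mu\in\Z[X+\rho].
\]
We also view $\Fl Q$ as a function of $\mu$, and let $W$ act by $we^\mu=e^{w\mu}$. If $Q$ is projective, we call $p=\Fl Q$ a \emph{projective flag}. In that case $p(\mu)=\dim\Hom(Q,M_\mu)$ by \eqref{BGG}, and $\dim\Hom(Q,M)$ depends only on $\ch M$, additively. So any linear combination of Verma characters which is the character of a module gives an inequality for $p$.

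\subsection{The inequalities}

\begin{lem}[Musson]\label{lem:musson}
Let $\gamma$ be a positive isotropic root, and let $\mu\in X+\rho$ satisfy $(\mu,\gamma)=0$. Then $K_\mu:=\ch M_\mu/(1+e^{-\gamma})$ is the character of a module in $\OO$.
\end{lem}

\begin{proof}
For $\gamma=\alpha_3$, induce the one-dimensional module of weight $\mu-\rho$ from $\bb+\g_{-\alpha_3}$. The result has character $K_\mu$. Over $\g_\oo$ it has a Verma flag, whose $\rho_\oo$-shifted highest weights are the terms of
\begin{equation}\label{num}
e^{\mu+\rho_\one}\prod_{\beta}(1+e^{-\beta}),\qquad\text{$\beta$ positive odd, $\beta\neq\gamma$}.
\end{equation}
Now apply the twisting functor attached to $\tau\in W_2$. This endofunctor of $\OO$ commutes with restriction to $\g_\oo$ \cite[Lemma~5.1]{CM16}. For $\g_\oo$ it is exact on modules with Verma flags, and it sends the Verma module with shifted highest weight $\eta$ to a module having the character of the Verma module with shifted highest weight $\tau\eta$; see \cite[\S6]{AL03} and \cite[\S2]{AS03}. Since $\tau$ permutes the positive odd roots, it transforms \eqref{num} into the same expression for $(\tau\mu,\tau\gamma)$. Finally, $W_2$ is transitive on the positive isotropic roots.
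\end{proof}

\begin{prop}\label{prop:ineq}
Let $p$ be a projective flag and $\mu\in X+\rho$.
\begin{enumerate}
\item[(a)] If $\mu$ is dominant and $u\le v$ in $W$, then $p(u\mu)\ge p(v\mu)$.
\item[(b)] If $\gamma$ is an isotropic root and $(\mu,\gamma)=0$, then $p(\mu)\le p(\mu-\gamma)+p(\mu+\gamma)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\nu$ be dominant for $G_2$ and $\tau\le\tau'$ in $W_2$. Parabolic induction of the usual embeddings of Verma modules for $G_2$ gives $M_{(m;\tau'\nu)}\subseteq M_{(m;\tau\nu)}$ for every $m$. Next, $\delta$ is simple for $\bb'$, and for $m\ge0$ the Verma module of $\osp(1|2)$ with highest weight $m\delta$ contains the one with highest weight $-(m+1)\delta$. Hence $M'_{s_0\la}\subseteq M'_\la$ for all $\la=(m;\eta)$ with $m\ge0$. These two kinds of inclusion give (a).

(b) We may assume that $\gamma$ is positive. Since $\ch M_\mu=K_\mu+K_{\mu-\gamma}$, we have
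\[
\ch M_{\mu+\gamma}-\ch M_\mu+\ch M_{\mu-\gamma}=K_{\mu+\gamma}+K_{\mu-2\gamma}.
\]
This is the character of a module by Lemma~\ref{lem:musson}.
\end{proof}

\section{Atypical weights and translation functors}\label{sec:wts}

\subsection{Atypical weights}
We recall the description of central characters; see \cite{Se99} and \cite[Chapter~13]{Mu12}. If $\la$ is typical, then $M_\mu$ and $M_\la$ have the same central character if and only if $\mu\in W\la$. If $(\la,\gamma)=0$ for an isotropic root $\gamma$, the condition is $\mu\in W(\la+\C\gamma)$.

Every atypical weight in $X+\rho$ is conjugate to one orthogonal to $\delta+\ep_1$, that is, to a weight
\[
\ell_n=(n+\hf)(\delta+\ep_1)+(k+\hf)\omega_1=(n;\,k-n,\,2n+1),\qquad n,k\in\Z .
\]
Reflecting in the root $\omega_1$, we may assume $k\in\N=\{0,1,\dots\}$. Then $k$ is determined by $(\ell_n,\ell_n)=6(k+\hf)^2$. So the atypical weights fall into the classes $\Lambda_k=\bigcup_nW\ell_n$, one for each central character. Let $\Bl_k$ be the corresponding direct summand of $\OO$. We fix $k$ and omit it from the notation.

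We have $\ell_{-1-n}=s_0s_2\ell_n$. For $n\ge0$, the dominant conjugate $g_n=(n;\nu_n)$ of $\ell_n$ is
\begin{equation}\label{gn}
g_n=\begin{cases}
\ell_n=(n;\,k-n,\,2n+1),&0\le n\le k,\\
s_1\ell_n=(n;\,n-k,\,3k+1-n),&k\le n\le3k+1,\\
s_2s_1\ell_n=(n;\,2k+1,\,n-3k-1),&n\ge3k+1.
\end{cases}
\end{equation}
Thus $\Lambda_k=\bigsqcup_{n\ge0}Wg_n$, and $f_n=-g_n$ is the antidominant weight $f_{k,n}$ of \cite{CW18}. Setting $\nu_{-1-n}=\nu_n$, we can also write $\Lambda_k=\{(m;\eta)\mid m\in\Z,\ \eta\in W_2\nu_m\}$.

The stabilizer of $g_n$ is $\langle s_1\rangle$ for $n=k$, it is $\langle s_2\rangle$ for $n=3k+1$, and it is trivial otherwise. We call the indices $k$ and $3k+1$ \emph{singular}, with reflections $s_1$ and $s_2$, and all other $n\in\N$ \emph{regular}. The step $\nu_{n+1}-\nu_n$ is a positive short root, and it changes only at the singular indices. We put
\[
x_n=e^{g_n},\qquad y=1+s_0+s_2\in\Z W .
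\]

Apply Proposition~\ref{prop:ineq}(b) to the conjugates of the triple $\ell_{n-1},\ell_n,\ell_{n+1}$. For a projective flag $p$ and any $u\in W$, we obtain
\begin{align}
p(ug_n)&\le p(ug_{n-1})+p(ug_{n+1})&&\text{for $n\ge1$ regular},\label{reg}\\
p(ug_n)&\le p(ug_{n-1})+p(usg_{n+1})&&\text{for $n\ge1$ singular, with reflection $s$},\label{sing}\\
p(ug_0)&\le p(us_0s_2g_0)+p(u\ell_1).\label{zero}
\end{align}

\begin{lem}\label{lem:one}
Let $q\neq0$ be a projective flag supported on a single orbit $Wg_n$. Then $n=0$, and the function $\phi(u)=q(ug_0)$ on $W$ satisfies $\phi(us_0)=\phi(us_2)=\phi(u)$.
\end{lem}

\begin{proof}
If $n\ge1$, then \eqref{reg} or \eqref{sing} forces $q=0$. If $n=0$, then \eqref{zero} gives $\phi(u)\le\phi(us_0s_2)$, and equality holds because $s_0s_2$ is an involution. So $\phi$ takes the same value at the smallest and the largest element of each coset $u\langle s_0,s_2\rangle$. By Proposition~\ref{prop:ineq}(a) it is constant on the coset.
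\end{proof}

\subsection{Typical projective modules}

\begin{lem}\label{lem:typ}
Let $\mu$ be dominant and typical, with stabilizer $W_\mu$, and let $v$ be the longest element of $vW_\mu$. Then $|W_\mu|^{-1}b_ve^\mu$ is a projective flag.
\end{lem}

\begin{proof}
The weight $\eta=\mu+\frac72\delta$ is dominant integral for $\g_\oo$ and has stabilizer $W_\mu$. All nonzero Kazhdan--Lusztig polynomials of $W$ equal $1$. Hence the indecomposable projective $\g_\oo$-module with $\rho_\oo$-shifted weight $v\eta$ has Verma flag $|W_\mu|^{-1}b_ve^\eta$; see \cite[Chapters~7 and~8]{Hu08}. Induction to $\g$ preserves projectivity, and multiplies the flag by the $W$-invariant element
\[
R=\prod_{\beta\text{ positive odd}}(e^{\beta/2}+e^{-\beta/2}).
\]
One term of $e^\eta R$ is $e^\mu$. All the others have a larger coefficient of $\delta$, so they lie outside $W\mu$. Projecting to the central character of $M_\mu$ gives the required module.
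\end{proof}

\subsection{Translation to $\Bl_k$}
Tensoring with the adjoint module and projecting to $\Bl_k$ preserves projectivity. Its effect on flags is the linear map $S$ which multiplies by $\ch\g$ and keeps the terms in $\Lambda_k$. This map commutes with $W$. Writing $S(\mu)$ for $S(e^\mu)$, we conclude that under the hypotheses of Lemma~\ref{lem:typ},
\begin{equation}\label{cand}
|W_\mu|^{-1}\,b_v\,S(\mu)\quad\text{is a projective flag.}
\end{equation}

We now compute $S(\mu)$ for a dominant weight $\mu=(m;\nu)\notin\Lambda_k$, with $\nu=\co{a,b}$. On the weight lattice of $G_2$, half the squared length is the form $\co{c,d}\mapsto3c^2+3cd+d^2$. Its values up to $3$ are $0$, $1$ and $3$, taken exactly at zero, the short roots and the long roots. Put $D(\eta)=\hf(\eta-\nu,\eta-\nu)$. The list of roots of $\g$ gives the following rule.

\medskip
\noindent\emph{$S(\mu)$ is the sum, without multiplicities, of the $e^{(m';\eta)}$ with $\eta\in W_2\nu_{m'}$, $|m'-m|\le2$ and}
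\[
D(\eta)\le3\ \text{ if }m'=m,\qquad D(\eta)\le1\ \text{ if }m'=m\pm1,\qquad \eta=\nu\ \text{ if }m'=m\pm2 .
\]

\noindent Moreover, for $\eta=\co{a',b'}$ we have
\begin{equation}\label{step}
D(s_1\eta)=D(\eta)+3aa',\qquad D(s_2\eta)=D(\eta)+bb'.
\end{equation}
Thus $D$ never decreases as we move away from the dominant weight $\nu_{m'}$ along a reduced word. To find $S(\mu)$ we check whether $\nu=\nu_{m\pm2}$, evaluate $D$ at $\nu_{m-1},\nu_m,\nu_{m+1}$, and apply \eqref{step} until the bound is exceeded.

\begin{table}[ht]
\caption{Translations of dominant weights $\mu=(m;\nu)$. The third column lists $D(\nu_{m-1}),D(\nu_m),D(\nu_{m+1})$. In the first row, $r$ and $r+1$ are regular and $r\ne3k-3$. In the second, $r=3k-3$. The last column refers to Theorem~\ref{thm:main}.}\label{tab}
\renewcommand{\arraystretch}{1.2}
\small
\begin{tabular}{|c|l|l|l|l|}
\hline
$k$&$\mu$&$D$&$S(\mu)$&used for\\
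\hline
$\ge0$&$(r+2;\nu_r)$&$1,4,\ge3$&$x_r+x_{r+1}$&(1)\\
$\ge2$&$(r+1;\nu_r)$&$0,1,4$&$x_r+x_{r+1}$&(1)\\
$\ge1$&$(k;0,2k)$&$1,1,3$&$x_k+(1+s_1)x_{k-1}$&(2), (3)\\
$\ge1$&$(k;0,2k+2)$&$3,1,1$&$x_k+(1+s_1)x_{k+1}$&(2), (3)\\
$\ge1$&$(3k+1;2k,0)$&$1,3,7$&$x_{3k+1}+(1+s_2)x_{3k}$&(2), (3)\\
$\ge0$&$(3k+1;2k+2,0)$&$7,3,1$&$x_{3k+1}+(1+s_2)x_{3k+2}$&(2), (3)\\
$\ge1$&$(k;1,2k)$&$1,1,0$&$x_{k-1}+x_k+x_{k+1}$&(4)\\
$\ge1$&$(3k+2;2k,1)$&$1,3,7$&$x_{3k}+x_{3k+1}+x_{3k+2}$&(4)\\
\hline
$\ge1$&$(0;k,0)$&$1,1,3$&$(1+s_0)(1+s_2)x_0$&(5)\\
$\ge2$&$(1;k,1)$&$0,1,4$&$yx_0+x_1$&(6)\\
$1$&$(0;0,2)$&$1,1,1$&$(1+s_1)yx_0+x_1$&(7)\\
$1$&$(1;1,1)$&$0,1,1$&$yx_0+x_1+x_2$&(8)\\
\hline
$0$&$(2;0,1)$&$1,3,7$&$x_0+(1+s_1)(x_1+x_2)$&(9)\\
$0$&$(1;0,0)$&$1,3,7$&$\hf b_{\wl}(x_0+x_1)$&(10)\\
$0$&$(0;1,0)$&$1,1,0$&$(1+s_0)\big((1+s_2)x_0+x_1\big)$&(11)\\
$0$&$(1;0,1)$&$0,1,3$&$(y+s_1s_2)x_0+(1+s_1)x_1$&(12), (13)\\
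$0$&$(0;0,0)$&$1,1,3$&$\hf b_{s_0\wl}x_0$&(14)\\
\hline
\end{tabular}
\end{table}

\begin{lem}\label{lem:table}
The weights $\mu$ in Table~\ref{tab} are typical, and $S(\mu)$ is as stated there.
\end{lem}

\begin{proof}
For $\nu_r$, the three numbers in \eqref{atyp} are $2r+1$, $|3k+1-r|$ and $3k+r+2$. They include $2r+5$ only if $r=3k-3$, and $2r+3$ only if $r=3k-1$. This proves typicality in the first two rows. In the others it is immediate from \eqref{atyp}.

In the first row, $\nu_{r+1}-\nu_r=\xi$, $\nu_{r+2}-\nu_r=2\xi$ and $\nu_{r+3}-\nu_r=2\xi+\xi'$, with $\xi,\xi'$ positive short roots. This gives the values of $D$. The weight $g_r$ contributes because $\nu=\nu_{m-2}$, and $g_{r+1}$ contributes because $D(\nu_{r+1})=1$. Both $\nu_r$ and $\nu_{r+1}$ are regular, so by \eqref{step} every other conjugate of $\nu_{r+1}$ has $D>1$. Hence $S(\mu)=x_r+x_{r+1}$.

In the remaining rows the values of $D$ are obtained by substituting \eqref{gn}, and $S(\mu)$ is read off from \eqref{step}. We spell this out for $k=1$ and $\mu=(0;0,2)$. Here $\nu_{-1}=\nu_0=\co{1,1}$ and $\nu_{-2}=\nu_1=\co{0,3}$, while $\nu_2=\co{1,2}$, so $m'=\pm2$ contributes nothing. At $\tau\nu_0$, for $\tau=e,\,s_1,\,s_2,\,s_1s_2,\,s_2s_1,\,s_2s_1s_2$, the values of $D$ are $1,1,3,3,9,13$. So $m'=-1$ contributes $s_0(1+s_1)x_0$, and $m'=0$ contributes $(1+s_1)(1+s_2)x_0$. Finally $D(\nu_1)=1$ and $D(s_2\nu_1)=7$, so $m'=1$ contributes $x_1$.
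\end{proof}

\section{Character formulae for tilting modules in $\OO$, I}\label{sec:main}

\subsection{The formulae}
Each weight in $\Lambda_k$ is uniquely of the form $wg_n$, where $n\in\N$ and $w$ is the longest element in its coset modulo the stabilizer of $g_n$. Write
\[
w=\sigma,\quad\varepsilon=1\qquad\text{or}\qquad w=s_0\sigma,\quad\varepsilon=-1,\qquad\text{with }\sigma\in W_2,
\]
and put $n'=n+\varepsilon$. Let $F^w_n=\Fl P_{wg_n}$. By \eqref{BGG}, the Verma flag of the tilting module $T_{wf_n}$ is obtained from $F_n^w$ by reading each term $ux_m$ as $M_{uf_m}$.

\begin{thm}[Cheng--Wang]\label{thm:main}
Suppose first that $n'\ge0$. When $n'$ is singular, let $s$ be its reflection.
\begin{enumerate}
\item[(1)] If $n$ and $n'$ are regular, then $F_n^w=b_w(x_n+x_{n'})$.
\item[(2)] If $n$ is singular and $n'$ is regular, then $F_n^w=b_w(\hf x_n+x_{n'})$.
\item[(3)] If $n$ is regular, $n'$ is singular and $ws<w$, then $F_n^w=b_w(x_n+\hf x_{n'})$.
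\item[(4)] If $k\ge1$, $n'$ is singular and $ws>w$, then $F_n^w=b_w(x_n+x_{n'}+x_{n+2\varepsilon})$.
\end{enumerate}
For $k\ge1$, what remains is $n=0$ and $w=s_0\sigma$.
\begin{enumerate}
\item[(5)] If $\sigma s_2<\sigma$, then $F_0^w=b_wx_0$.
\item[(6)] If $k\ge2$ and $\sigma s_2>\sigma$, then $F_0^w=b_\sigma(yx_0+x_1)$.
\item[(7)] If $k=1$, $\sigma s_2>\sigma$ and $\sigma\ne e$, then $F_0^w=b_\sigma(yx_0+\hf x_1)$.
\item[(8)] If $k=1$ and $\sigma=e$, then $F_0^w=yx_0+x_1+x_2$.
\end{enumerate}
For $k=0$, the remaining cases other than $(n,w)=(2,s_0)$ are as follows. Put
\[
G_\sigma=\hf b_{s_0\sigma}x_0+b_\sigma(s_2x_0+x_1).
\]
\begin{enumerate}
\item[(9)] If $(n,w)=(0,\sigma)$ or $(2,s_0\sigma)$, with $\sigma s_1<\sigma\ne\wl$, then $F_n^w=b_w(\hf x_0+x_1+x_2)$.
\item[(10)] If $(n,w)=(0,\wl)$ or $(1,s_0\wl)$, then $F_n^w=\hf b_w(x_0+x_1)$.
\item[(11)] If $(n,w)=(1,s_0\sigma)$ with $\sigma\neq\wl$, then $F_n^w=b_w(x_0+\hf x_1)$.
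\item[(12)] If $(n,w)=(0,s_0\sigma)$ with $\sigma$ of length at most $4$, then $F_n^w=G_\sigma$.
\item[(13)] If $(n,w)=(0,s_0\sigma)$ with $\sigma=s_1s_2s_1s_2s_1$, then $F_n^w=G_\sigma-\hf b_{\wl}(x_0+x_1)$.
\item[(14)] If $(n,w)=(0,s_0\wl)$, then $F_n^w=\hf b_wx_0$.
\end{enumerate}
\end{thm}

\begin{rem}
These are Theorems 4.1, 4.2, 5.1, 5.2 and 5.3 of \cite{CW18}. In the notation used there, $b_\sigma x_m$ is $M_m^{[e,\sigma]}$ and $b_{s_0\sigma}x_m$ is $M_m^{A_1\times[e,\sigma]}$. If $s$ fixes $g_m$ and $\sigma s<\sigma$, then $\hf b_\sigma x_m$ is $M_m^{[e,\sigma]/\langle s\rangle}$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $F$ be the right-hand side of the formula to be proved, except that in case (13) we let $F=G_\sigma$. Apply \eqref{cand} to the relevant row of Table~\ref{tab}, taking $v=w$ in cases (1)--(4), (9), (10), and $v=\sigma$ in the other cases. In each case $v$ is longest in $vW_\mu$. Since $b_vu=b_v$ for $u\in W_\mu$, the result is exactly $F$. Hence $F$ is a projective flag.

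The weight $wg_n$ is minimal in the support of $F$: it has the least coefficient of $\delta$, and it is the lowest among the weights of the support with that coefficient. So $F_n^w$ is a summand of $F$. In cases other than (13), it remains to show that $F$ is not a sum of two nonzero projective flags.

Suppose that $F=p+q$ with $p,q$ nonzero projective flags. Call an orbit $Wg_m$ \emph{thin} if $F(g_m)=1$. By Proposition~\ref{prop:ineq}(a), on each thin orbit one of $p,q$ vanishes identically.

\medskip
\noindent\emph{Cases} (5), (14). The support of $F$ lies in one thin orbit, so $p=0$ or $q=0$, a contradiction.

\medskip
\noindent\emph{Cases} (1), (2), (3), (10). The support of $F$ lies in two thin orbits. So $p$ is supported on one of them and $q$ on the other. At most one of the two is $Wg_0$, and this contradicts Lemma~\ref{lem:one}.

\medskip
\noindent\emph{Cases} (4), (8), (9). The support lies in three orbits $Wg_{j-1},Wg_j,Wg_{j+1}$, where $j\ge1$ is singular with reflection $s$, and the outer two are thin. Let $u=w$ in (4) and (9), and $u=e$ in (8). Then $us>u$, and so
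\[
F(ug_j)=1,\qquad F(usg_{j-1})=F(usg_{j+1})=0 .
\]
(In (9), where $s_1$ fixes $g_{j-1}$, we also use that $\{u'\mid u'\le w\}$ is stable under right multiplication by $s_1$.) Say $p(ug_j)=1$. Applying \eqref{sing} to $u$ and to $us$ gives $p(ug_{j-1})>0$ and $p(ug_{j+1})>0$. Thus $q$ vanishes on both outer orbits and is supported on $Wg_j$, contrary to Lemma~\ref{lem:one}.

\medskip
\noindent\emph{Cases} (6), (7), (11). The support lies in $Wg_0\cup Wg_1$, and $Wg_1$ is thin. Say $q$ vanishes on $Wg_1$. By Lemma~\ref{lem:one}, $\phi(u)=q(ug_0)$ is invariant under right multiplication by $s_0$ and $s_2$. Also $\phi(e)>0$ by Proposition~\ref{prop:ineq}(a).

In (6) and (7), the restriction of $F$ to $s_0W_2g_0$ is $s_0b_\sigma x_0$. Since $\phi(s_0)>0$, we have $p(s_0g_0)=0$, so $p$ vanishes on $s_0W_2g_0$. Hence $\phi(s_0\sigma)=1$ and $\phi(s_0\sigma s_2)=0$, a contradiction.

In (11), $s_1$ fixes $g_0$, so $\phi$ is a positive constant. Also $p(wg_1)=1$, so \eqref{sing} gives $p(wg_0)\ge1$. Hence $F(wg_0)\ge2$. But $F(wg_0)=1$, because $ws_1>w$.

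\medskip
\noindent\emph{Cases} (12), (13). Here we write $G_\sigma=p+q$, with $p=F_0^w$ and $q$ a projective flag, possibly zero. We have $G_\sigma(s_0g_0)=1$ and $p(s_0g_0)\ge p(wg_0)=1$, so $q$ vanishes on $s_0W_2g_0$. Therefore $q$ is a sum of flags $\Fl P_\la$ with $\la\in W_2g_0\cup W_2g_1$. These are known by (2), (9) and (10). All of them meet $Wg_2$, where $G_\sigma$ vanishes, except the one with $\la=\wl g_0$. So
\[
q=c\cdot\hf b_{\wl}(x_0+x_1)\qquad\text{for some }c\in\N .
\]
In (12) we have $G_\sigma(\wl g_1)=0$, whence $c=0$.

In (13) we have $G_\sigma(\wl g_0)=2$. The weight $wg_0=-\hf\delta-\ep_2$ pairs with the three roots \eqref{odd} to give $2$, $3$ and $0$. So the $\rho'$-shifted $\bb'$-highest weight of $L_{wg_0}$ is
\[
wg_0+\delta-\ep_1=\hf\delta+\ep_3=\wl g_0 .
\]
It follows that $p(\wl g_0)=[M'_{\wl g_0}:L_{wg_0}]=1$, and $c=1$. This completes the proof. \qed

\section{Character formulae for tilting modules in $\OO$, II}\label{sec:triv}

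In this section $k=0$. The weight not covered by Theorem~\ref{thm:main} is $s_0g_2=\rho$, and $L_\rho$ is the trivial module $\C$. The corresponding tilting module $T_{-\rho}$ is denoted $T^0_2$ in \cite{CW18}.

\begin{thm}\label{thm:triv}
In $\Bl_0$ we have
\[
F_2^{s_0}=(1+s_0+s_2)x_0+(2+s_0+s_1)x_1+(2+s_0+s_1+s_2)x_2+x_3 .
\]
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}(8), $ye^{(0;1,1)}+e^{(1;0,3)}+e^{(2;1,2)}$ is a projective flag in $\Bl_1$. We translate it to $\Bl_0$. For these three weights, the values of $D$ as in Table~\ref{tab} are $(3,3,1)$, $(4,3,1)$ and $(4,1,0)$, and
\[
S(0;1,1)=x_0+x_1+x_2,\quad S(1;0,3)=(1+s_1)(x_1+x_2),\quad S(2;1,2)=(1+s_2)x_2+x_3 .
\]
We obtain the projective flag
\[
F=yx_0+(3+s_0+s_1)x_1+(3+s_0+s_1+2s_2)x_2+x_3,
\]
which is the flag of length $16$ in \cite[Remark~5.4]{CW18}. Its lowest weight is $\rho$, so $p=\Fl P_\rho$ is a summand. Any other summand $\Fl P_\la$ is given by Theorem~\ref{thm:main}, with $\la$ in the support of $F$. The following $\la$ are excluded, because $\Fl P_\la$ contains the weight shown below it, at which $F$ vanishes:
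\[
\begin{array}{ccccccc}
s_0g_0&s_2g_0&s_0g_1&s_1g_1&s_1g_2&s_2g_2&g_3\\ \hline
s_1s_2g_0&s_2s_1g_2&s_0s_2g_0&s_1s_2g_2&s_1g_3&s_2g_3&g_4
\end{array}
\]
So is $\la=g_0$, since $F-\Fl P_{g_0}$ vanishes at $g_0$ but not at $s_0g_0$. Only $g_1$ and $g_2$ are left, and
\begin{equation}\label{cc}
p=F-c\,\big(x_1+(1+s_2)x_2\big)-c'(x_2+x_3)\qquad\text{with }c,c'\in\N .
\end{equation}
We must show that $c=1$ and $c'=0$.

Grade $\g=\bigoplus_{i=-3}^3\g(i)$ by $\deg\delta=0$ and $\deg\ep_1=\deg\ep_2=1$. The nonnegative part is a parabolic subalgebra containing $\bb'$, with Levi subalgebra $\lv=\g(0)=\osp(1|2)\oplus\mathfrak{gl}_2$. Finite-dimensional weight modules over $\lv$ are semisimple. Put $\gamma=\delta-\ep_3$. For $n=1,2$, let $N_n$ be parabolically induced from the finite-dimensional simple $\lv$-module of highest weight $g_n-\rho'=n\gamma$. The Weyl character formula for $\lv$ gives
\[
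\ch N_n=\ch M_{g_n}-\ch M_{s_0g_n}-\ch M_{s_1g_n}+\ch M_{s_0s_1g_n}.
\]
Since $p(\mu)=[M_\mu:\C]$, it follows from \eqref{cc} that
\[
[N_1:\C]=1-c,\qquad[N_2:\C]=1-c-c'\ge0 .
\]
It therefore suffices to prove $[N_1:\C]=0$. We show that the $\lv$-invariants of $N_1$ form a line, and that this line survives in the simple quotient of $N_1$, which is not trivial.

The module $N_1$ is induced from $\g(2)$, whose weights are $-\ep_3$ and $-\ep_3\pm\delta$. Its $\lv$-invariants lie in its part of degree $0$, which as an $\lv$-module is
\[
\big(\g(-2)\oplus S^2\g(-1)\big)\otimes\g(2).
\]
Let $E$ be the $3$-dimensional simple $\osp(1|2)$-module, with its zero weight space even. Over $\osp(1|2)\oplus\sll$ we have $\g(\pm2)\cong E\boxtimes\C$ and $\g(-1)\cong E\boxtimes\C^2$. The $\sll$-invariants in $S^2\g(-1)$ form the super exterior square $\Lambda^2E$, which is simple of dimension $5$. So $S^2\g(-1)\otimes\g(2)$ has no $\lv$-invariants. The invariants of $N_1$ are thus spanned by $\theta=\sum_ae_a\otimes e^a$, where $e_a\in\g(-2)$ and $e^a\in\g(2)$ run over dual bases.

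For $z\in\g(2)$ we have $z\cdot\theta=1\otimes\sum_a[[z,e_a],e^a]$. Expand $[z,e_a]\in\lv$ in dual bases $t_i,t^i$ of $\lv$ and use the invariance of the form. Up to an overall sign, the sum becomes $\sum_i[t^i,[t_i,z]]$, the Casimir operator of $\lv$ applied to $z$. On $\g(2)$ this operator is the scalar
\[
(\gamma,\gamma+2\rho_\lv)=(\delta-\ep_3,\ \delta-\ep_3+\delta+\alpha_1)=-2\ne0 .
\]
Hence $\theta$ generates $N_1$, so its image in the simple quotient is nonzero. No other composition factor of $N_1$ contains a trivial $\lv$-module, and $[N_1:\C]=0$.
\end{proof}

\section{Blocks and projective injective modules in $\OO$}\label{sec:proj}

By \eqref{BGG}, Theorems~\ref{thm:main} and~\ref{thm:triv} give the Verma flags of all tilting and projective modules in every $\Bl_k$. They also give the Jordan--H\"older multiplicities of all Verma modules there, including those in $\Bl_0$: the multiplicity $[M_\mu:L_{wg_n}]$ is the coefficient of $e^\mu$ in $F_n^w$. The two classification results of \cite{CW18} now follow quickly.

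\begin{cor}
The atypical blocks of $\OO$ are the categories $\Bl_k$, for $k\in\N$. The indecomposable projective injective modules in $\Bl_k$ are the modules $P_{f_n}\cong T_{g_n}$, for $n\in\N$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:ineq}(a), each $L_{wg_n}$ is a composition factor of $M_{g_n}$. By Theorem~\ref{thm:main}, $L_{g_n}$ is a composition factor of $M_{g_{n+1}}$. Hence $\Bl_k$ is indecomposable.

We have $f_n=s_0\wl g_n$. The module $P_{f_n}$ is a summand of a module constructed in \eqref{cand} with $v=s_0\wl$; in cases (5) and (14) of Theorem~\ref{thm:main}, this choice of $v$ merely doubles the flag. For this $v$, the construction starts from an antidominant projective $\g_\oo$-module, which is injective \cite[\S7.16]{Hu08}. Induction from $\g_\oo$ is isomorphic to coinduction and so preserves injectivity, as do translation functors. Thus $P_{f_n}$ is injective, and therefore tilting. The highest weight in its flag is $g_n$, so $P_{f_n}\cong T_{g_n}$.

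Conversely, an indecomposable projective injective module in $\Bl_k$ is a tilting module $T_\mu$. By Proposition~\ref{prop:ineq}(a), the highest weight $\mu$ in its flag is dominant, so $\mu=g_n$ for some $n$.
\end{proof}

\end{document}
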